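\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\nxt}{\mathrm{next}}

\title{On Constant Subsidies for Envy-Freeness\\ with Many Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envy-free allocation with \emph{subsidies} when no single item changes the value of a bundle by more than one dollar. One dollar per agent suffices for additive valuations. For $n$ agents with monotone valuations, the best known bound is $O(\log n)$, and it is open whether a constant suffices. We answer this question positively for instances with many desirable goods. First, we show that an envy-free partial allocation that pays each agent at most one dollar can be completed with at most two dollars each, provided that the remaining goods are \emph{interchangeable}. Second, we show that $2+\eps$ dollars each suffice, for every $n$, whenever sufficiently many goods have marginal values bounded away from zero. These goods need not resemble one another, and the valuations need not be monotone in the other items. The bound is optimal up to a factor of $2+\eps$. The required number of goods is a Ramsey number in general, and singly exponential in $n$ for identical goods. The question remains open for instances without such a supply of goods.
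\end{abstract}

\section{Introduction}

Dividing indivisible resources among people with different preferences is a basic task in economics and computer science, with inheritance division as the standard example. The classical benchmark is \emph{envy-freeness}~\cite{F67}, which asks that everyone like her own share at least as much as any other share. One item and two agents already show that this can be impossible. A natural remedy is to add money from an outside source, and then the question is how much money is needed~\cite{HS19}.

Let us scale the valuations so that each item changes the value of any bundle by at most one dollar. Brustle et al.~\cite{BDN+20} showed that one dollar per agent suffices for \emph{additive} valuations, and that $2(n-1)$ dollars per agent suffice for $n$ agents with general \emph{monotone} valuations. A sequence of improvements~\cite{KMS+24,DS26} has recently brought the latter bound down to $O(\log n)$, a result of Dupr\'e la Tour, Mackenzie, and Suzuki~\cite{DMS26}. They leave open whether a constant subsidy per agent suffices. This question is the subject of our work.

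\emph{Whole cycles vs parts of cycles}: The algorithm in~\cite{DMS26} allocates goods along cycles. Several bundles receive one good each, and every agent on the cycle moves to a bundle that she likes best once subsidies are counted. The subsidies stay bounded as long as there are enough goods to serve a whole cycle. The logarithmic loss is incurred at the end, when this is no longer the case. It is therefore not avoided simply by having more goods. The following example shows what can go wrong when only part of a cycle is served.

\begin{example}[\textbf{Stopping halfway around a cycle}]\label{ex:cycle}
Let $n\ge4$ be even. Take disjoint sets $B_1,\dots,B_n$ of $n$ goods each, indexed cyclically, and a set $H$ of further goods. Let
\[
v_i(S)=\max\bigl\{\,|S\cap B_i|,\ |S\cap B_{i-1}|+\min\{1,|S\cap H|\}-\tfrac12\,\bigr\}.
\]
Giving $B_i$ to agent $i$ is envy-free. If $|H|=n$, we can add one good to every bundle and pass each bundle to the next agent, which is again envy-free.

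Now let $|H|=n/2$, and place these goods in distinct bundles. The only welfare-maximizing assignments are the original one and its rotation, and the same subsidies on the bundles make both envy-free. If we enlarge $B_1,\dots,B_{n/2}$, then agent $i+1$ envies agent $i$ by $\frac12$ for each $i\le n/2$, so someone must be paid at least $n/4$. If we instead enlarge every second bundle, then half a dollar on each of the other bundles is enough.
\end{example}

In general, agents may also be nearly indifferent between bundles that lie far apart on the cycle, and a fixed pattern such as ``every second bundle'' need not work. Our main technical result is that a good pattern nevertheless always exists: \emph{any} prescribed number of the enlargements on a cycle can be carried out at a cost of one extra dollar per agent (Lemma~\ref{lem:partial}).

This result lets us choose how many bundles are enlarged, but not which ones. It therefore applies when the remaining goods are interchangeable. We then show that every instance with enough desirable goods can be brought into this situation. Such goods cannot simply be used as money, since their value varies with the agent and with the bundle that they join.

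\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Valuations} & \textbf{All instances} & \textbf{Many desirable goods}\\\hline
Additive & $1$~\cite{BDN+20} & $1$~\cite{BDN+20}\\\hline
Monotone & $O(\log n)$~\cite{DMS26} & $2+\eps$ (Theorem~\ref{thm:main})\\\hline
Nonnegative & $O(\sqrt{n\log n})$~\cite{DS26} & $2+\eps$ (Theorem~\ref{thm:main})\\\hline
\end{tabular}
\caption{Upper bounds on the subsidy per agent. A lower bound of $1$ holds in every cell.}
\label{tab:results}
\end{table}

\paragraph*{Our Contributions}
\begin{enumerate}
\item We show that an envy-free partial allocation with subsidies of at most one dollar can be completed, in polynomial time and with subsidies of at most two dollars, if the unallocated goods are interchangeable (Theorem~\ref{thm:complete}).

\item Call a set of goods \emph{$K$-desirable} if any $K$ of them add at least one dollar to any bundle, for every agent. We show that $2+\eps$ dollars each suffice for every instance with nonnegative valuations that has a $K$-desirable set of size at least $m_0(n,K,\eps)$ (Theorem~\ref{thm:main}). The worst-case total subsidy for these instances thus lies between $n-1$ and $(2+\eps)(n-1)$.

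\item As special cases, we obtain a constant subsidy for all large instances with marginal values in $[\delta,1]$ (Corollary~\ref{cor:strict}), and a constructive bound of two dollars for monotone instances that have a $K$-desirable set of more than $4n^4K^{n+1}$ identical goods (Corollary~\ref{cor:copies}).
\end{enumerate}

Table~\ref{tab:results} compares our bounds with earlier ones. We stress that we do not settle the question of~\cite{DMS26} for all monotone instances. Theorem~\ref{thm:main} is an existence result, its threshold $m_0$ is very large, and it gives nothing when desirable goods are scarce.

\section{Related Work}

Halpern and Shah~\cite{HS19} introduced the problem of bounding subsidies and characterized the allocations that can be made envy-free. The optimal bound of one dollar per agent is known for additive goods~\cite{BDN+20}, for additive mixtures of goods and chores~\cite{LMS26}, and for marginal values in $\{0,1\}$~\cite{BKN+22}. For monotone valuations, Kawase et al.~\cite{KMS+24} obtained $n-\frac32$ dollars per agent when $n\ge3$. A bound of $O(\sqrt{n\log n})$ was proved by Dupr\'e la Tour and Fujii~\cite{DF25} when $n$ is a prime power, and by Dupr\'e la Tour and Suzuki~\cite{DS26} for all $n$ under nonnegative or nonpositive valuations.

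The closest work to ours is the polynomial-time $O(\log n)$ bound of~\cite{DMS26}. The rounds of our Algorithm~\ref{alg:complete} that serve a whole cycle are a variant of its first phase. Exchanging bundles only along cycles in which each agent moves to a favorite bundle is the top-trading envy-cycle technique of Bhaskar, Sricharan, and Vaish~\cite{BSV21}. The way we adjust subsidies is the usual dual update for assignment markets~\cite{K55,DGS86}. Using part of an alternating cycle to meet a budget appears in work on budgeted matching by Berger et al.~\cite{BBG+11}. Their aim is to control the weight of the matching, whereas we need to control every dual variable.

Finally, Lemma~\ref{lem:sperner} combines two known ideas. One is to equalize the prices of bundles by a topological argument, using the fact that moving one item changes the prices only slightly~\cite{DS26}. The other is to divide a resource into $n-1$ parts that can be assigned without envy no matter which of $n$ agents leaves, as Meunier and Su~\cite{MS19} did for cake.

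\section{Preliminaries}

\paragraph*{Problem instance:}
An \emph{instance} consists of agents $N=[n]$ with $n\ge2$, a set $M$ of $m$ items, and valuations $v_i:2^M\to\mathbb R_{\ge0}$ such that $v_i(\emptyset)=0$ and $|v_i(S\cup\{g\})-v_i(S)|\le1$ for all $i$, $S$, and $g$. An item is a \emph{good} if all of its marginal values are nonnegative for all agents. The instance is \emph{monotone} if every item is a good. Algorithms access the valuations through value queries.

\paragraph*{Desirable goods:}
Let $K$ be a positive integer. A set $D$ of goods is \emph{$K$-desirable} if $v_i(S\cup T)\ge v_i(S)+1$ for all $i\in N$, $S\subseteq M$, and $T\subseteq D\setminus S$ with $|T|=K$. Adding $t$ goods of $D$ to a bundle then increases its value by at least $\lfloor t/K\rfloor$ and at most $t$.

\paragraph*{Outcome:}
An \emph{outcome} consists of disjoint bundles $B_1,\dots,B_n$, subsidies $p_1,\dots,p_n\ge0$, and a bijection $\mu$ from agents to bundle indices. We call these indices \emph{slots}. The outcome is \emph{complete} if the bundles cover $M$. It is \emph{envy-free} if $v_i(B_{\mu(i)})+p_{\mu(i)}\ge v_i(B_c)+p_c$ for every agent $i$ and slot $c$.

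\paragraph*{Interchangeable goods:}
A set $H$ of unallocated goods is \emph{interchangeable} for $B_1,\dots,B_n$ if, for $T\subseteq H$, the value $v_i(B_c\cup T)$ depends only on $i$, $c$, and $|T|$. If some goods of $H$ are added to the bundles, the rest of $H$ remains interchangeable.

\paragraph*{Bids and tight matchings:}
Fix a vector $u\in\mathbb R^n$ of target utilities. The \emph{bid} of agent $i$ for a set $S$ is $u_i-v_i(S)$, the payment with which $S$ would meet her target. The \emph{subsidy of $S$ at $u$} is
\[
p(S)=\min_{i\in N}\,\bigl(u_i-v_i(S)\bigr),
\]
and the agents attaining this minimum are \emph{tight} for $S$. A matching of agents to slots is \emph{tight} if each matched agent is tight for the bundle in her slot. We have $v_i(S)+p(S)\le u_i$, with equality exactly for tight agents. Hence a tight perfect matching with subsidies $p(B_c)\ge0$ is an envy-free outcome. Conversely, every envy-free outcome arises in this way, by taking $u_i=v_i(B_{\mu(i)})+p_{\mu(i)}$. At a fixed $u$, adding a good to $S$ lowers $p(S)$ by an amount in $[0,1]$. A slot is \emph{full} if its subsidy is exactly $1$.

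\paragraph*{Alternating paths:}
Given a tight matching, an \emph{alternating path} from an unmatched slot $c_0$ to an agent $j$ is a sequence $c_0,i_1,c_1,\dots,i_s,c_s,j$ without repetitions, with $s\ge0$, in which each $i_t$ holds $c_t$ and is tight for $c_{t-1}$, and $j$ is tight for $c_s$. If $j$ is unmatched, we can \emph{augment} by giving $c_{t-1}$ to $i_t$ for each $t$, and $c_s$ to $j$.

\paragraph*{Lifting:}
A set $Z$ of matched agents is \emph{closed} if every agent who is tight for a slot held by a member of $Z$ also belongs to $Z$. To \emph{lift} $Z$ is to increase $u_i$ at unit rate for all $i\in Z$. We always stop no later than the first moment at which an agent outside $Z$ becomes tight for a slot held by $Z$. During a lift, the matching stays tight, no subsidy decreases, and agents outside $Z$ stay tight wherever they were tight. As long as all tight agents of a slot lie in $Z$, they stay tight and its subsidy grows at unit rate.

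\section{Two Dollars Each for Interchangeable Goods}

We first consider the last stage of an allocation, in which only interchangeable goods remain. The goods in this section need not be desirable.

\subsection{An Algorithm for Completing a Partial Allocation}

Number the slots so that agent $c$ holds slot $c$. The \emph{tight graph} has vertex set $[n]$ and an edge $c\to i$ whenever agent $i$ is tight for $B_c$. In each round, Algorithm~\ref{alg:complete} lifts agents until every vertex has a path to a full slot. It then finds a cycle along which the bundles can be passed once each full slot on it has received a good. If too few goods remain for this, it resolves only a part of the cycle.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{An envy-free outcome with subsidies in $[0,1]$ whose unallocated items form an interchangeable set $H$ of goods}
\KwOut{A complete envy-free outcome}
\While{$H\ne\emptyset$}{
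  Number the slots so that agent $c$ holds slot $c$\;
  \While{the set $Z$ of vertices with no path to a full slot is nonempty}{
    Lift $Z$ until one of its slots is full or has a tight agent outside $Z$\;
  }
  Fix $g\in H$. Let $B_c^+=B_c\cup\{g\}$ if $c$ is full, and $B_c^+=B_c$ otherwise\;
  For full $c$, let $\nxt(c)$ be an agent who is tight for $B_c^+$\;
  For other $c$, let $\nxt(c)$ follow $c$ on a shortest path to the set of full slots\;
  Choose a cycle of the map $\nxt$, and let $E$ be its set of full slots\;
  \eIf{$|E|\le|H|$}{
    Move one good from $H$ to each slot in $E$\;
    Give each slot $c$ on the cycle to $\nxt(c)$\;
  }{
    Obtain $J$, $d$, and a matching from Lemma~\ref{lem:partial} with $L=|H|$\;
    Move one good from $H$ to each slot in $J\cap E$, and adopt $u+d$ and the matching\;
  }
}
\KwRet the current outcome
\caption{Completion with interchangeable goods}
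\label{alg:complete}
\end{algorithm}

\begin{theorem}\label{thm:complete}
Given an envy-free outcome with subsidies in $[0,1]$ whose unallocated items are interchangeable goods, Algorithm~\ref{alg:complete} returns a complete envy-free outcome with subsidies in $[0,2]$ in polynomial time.
\end{theorem}

The idea is that whole cycles cost nothing, and that a cycle is resolved in part at most once. The cost of doing so is bounded by the following lemma. It concerns only the values of the sets involved, which need not be disjoint.

\begin{lemma}\label{lem:partial}
Suppose that, at $u$, agent $c$ is tight for $B_c$ for every $c\in[n]$. Let $2\le k\le n$. For each $c\in[k]$, let $B_c^+$ be either $B_c$ or $B_c$ together with one good, and suppose that agent $c+1$ (agent $1$ if $c=k$) is tight for $B_c^+$. Let $E=\{c\in[k]:B_c^+\ne B_c\}$, and let $L$ be an integer with $0<L<|E|$.

Then one can find, in polynomial time, a set $J\subseteq[k]$ with $|J\cap E|=L$ and a vector $d\in[0,1]^n$ such that the sets $B_c^+$ for $c\in J$ and $B_c$ for $c\notin J$ have a tight perfect matching at $u+d$.
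\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The set $Z$ in the inner loop is closed, since no edge of the tight graph leaves it. A path to a full slot avoids $Z$, so it survives the lift. After the lift, some vertex of $Z$ has such a path as well. The inner loop therefore ends after at most $n$ lifts, with all subsidies still in $[0,1]$.

At a slot that is not full, the map $\nxt$ decreases the distance to the full slots. Hence $E\ne\emptyset$. For every slot $c$, agent $\nxt(c)$ is tight for $B_c^+$, and $p(B_c^+)\in[0,1]$. By interchangeability, both statements remain true if $g$ is replaced by another good of $H$.

If $|E|\le|H|$, the round thus allocates at least one good and ends with a tight perfect matching and subsidies in $[0,1]$. Otherwise, we renumber the agents so that the cycle is $1,\dots,k$, and Lemma~\ref{lem:partial} applies. All remaining goods are then allocated. Each final bundle has a subsidy in $[0,1]$ at $u$, and hence a subsidy in $[0,2]$ at $u+d$. There are at most $m$ rounds, each taking polynomial time.
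\end{proof}

\subsection{Resolving a Part of a Cycle}

We now prove Lemma~\ref{lem:partial}, beginning with a sketch. We keep an interval of undecided slots on the cycle and shrink it from both ends. Each end slot is unmatched, and we lift the agents that it reaches. If an end reaches an agent inside the interval, then a whole stretch of slots can be decided. If it reaches one of a growing set of \emph{frozen} agents, who are never lifted again, then we decide that one slot. In the latter case a frozen agent is left with a low bid for the slot, and these bids prevent any agent from being lifted by more than one dollar in total.

\paragraph*{Costs:}
We call $B_c$ the \emph{old} version of slot $c$, and $B_c^+$ its \emph{new} version. With subsidies taken at the original vector $u$, define the \emph{costs}
\[
a_{ic}=u_i-v_i(B_c)-p(B_c),\qquad b_{ic}=u_i-v_i(B_c^+)-p(B_c^+).
\]
They are nonnegative. Since the marginal values of a good lie in $[0,1]$,
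\begin{equation}\label{eq:spread}
(b_{ic}-a_{ic})-(b_{jc}-a_{jc})\le1\qquad\text{for all }i,j\in N\text{ and }c\in[k].
\end{equation}
Once a version of slot $c$ is specified, we write $w_{ic}$ for the corresponding cost, and we call $h(c)=\min_i(w_{ic}+d_i)$ the \emph{height} of $c$. The agents who are tight for $c$ at $u+d$ are those attaining this minimum. The \emph{reference agent} $\rho(c)$ is $c$ for the old version, and $c+1$ for the new version ($1$ if $c=k$). Her cost is zero, so $h(c)\le d_{\rho(c)}$. As $d\ge0$ throughout, she is tight whenever $d_{\rho(c)}=0$.

\paragraph*{States:}
A state specifies a vector $d\in[0,1]^n$ and a nonempty interval $[\ell,r]\subseteq[k]$ of \emph{open} slots. Every other slot is \emph{decided} and has a permanent version. We let $J_0$ be the set of decided slots that are new. The agents are partitioned into the \emph{inner} agents $I=\{\ell+1,\dots,r\}$, a set $F$ of \emph{frozen} agents that contains agent $1$, and the remaining \emph{mobile} agents. Only mobile agents are lifted. Some decided slots are also designated as frozen. A decided slot $c$ is \emph{anchored} if $w_{zc}+d_z\le1$ for some $z\in F$. Writing $\wt(J)=|J\cap E|$, we maintain four invariants.
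\begin{enumerate}
\item[(I1)] Every inner agent $i$ has $d_i=0$.
\item[(I2)] A tight bijection $\mu$ matches the mobile agents to the decided slots that are not frozen. For \emph{every} $z\in F$, there is a tight bijection from $F\setminus\{z\}$ to the frozen slots.
\item[(I3)] Every new slot $c<\ell$ and every old slot $c$ with $r<c\le k$ is anchored.
\item[(I4)] $\wt(J_0)\le L\le\wt(J_0\cup[\ell,r])$.
\end{enumerate}
Initially $d=0$, $[\ell,r]=[1,k]$, and $F=\{1\}$. No slot is frozen, and each slot $c>k$ is old and held by agent $c$. The invariants hold in this state.

Let $e$ be an unmatched open slot with a specified version. We say that $e$ \emph{reaches} an agent if there is an alternating path from $e$ to her with respect to $\mu$. In particular, the intermediate agents of the path are mobile. If the set $Z$ of agents reached by $e$ contains only mobile agents, then it is closed. To \emph{extend} $e$, we lift $Z$ until $e$ reaches a further agent, and we repeat this until $e$ reaches an agent who is not mobile. This takes at most $n$ lifts.

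\begin{lemma}\label{lem:height}
Suppose that (I3) holds, and that all open slots held by mobile agents, if there are any, have the same version as $e$. Then extending $e$ keeps $d$ in $[0,1]^n$.
\end{lemma}

\begin{proof}
Consider a moment at which $d\in[0,1]^n$ and $Z$ contains only mobile agents. It suffices to show that $T=\{i\in Z:d_i=1\}$ is empty, for then the extension stops no later than the first moment at which a lifted agent has $d_i=1$.

Let $Q$ be the set of slots of height $1$ in $\{e\}\cup\mu(Z)$. No height exceeds $1$ and costs are nonnegative, so any slot for which a member of $T$ is tight has height $1$. In particular, $\mu(T)\subseteq Q$. Conversely, if $c\in Q$, then $1=h(c)\le d_{\rho(c)}\le1$. Thus $\rho(c)$ is tight for $c$, and $\rho(c)\in T$.

We claim that $\rho$ is injective on $Q$. Agent $1$ is frozen, so she is not in $T$. Two slots of $Q$ with the same reference agent must therefore be a new slot $c<k$ and the old slot $c+1$. By assumption they are not both open, so $c<\ell$ or $c+1>r$. By (I3), one of them is anchored. But an anchored slot of height $1$ has a tight frozen agent, who would belong to $Z$. This proves the claim.

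It follows that $|Q|\le|T|$, and hence $Q=\mu(T)$. Suppose that $T\ne\emptyset$, and take a shortest alternating path from $e$ to $T$. Its last slot has height $1$, so it lies in $Q$. However, that slot is either $e$ or is held by an agent outside $T$. This contradicts $Q=\mu(T)$.
\end{proof}

An extension also preserves (I1)--(I4), because it lifts only closed sets of mobile agents. We next show that the interval can be shortened until one side of (I4) holds with equality.

\begin{lemma}\label{lem:shrink}
If both inequalities in (I4) are strict, then one can find, in polynomial time, a state that satisfies the invariants and has fewer open slots.
\end{lemma}

\begin{proof}
Strictness gives $\ell<r$. Regard slot $\ell$ as old and slot $r$ as new. Extend $\ell$, and then extend $r$. No mobile agent holds an open slot, so Lemma~\ref{lem:height} applies.

The first extension produces a path from $\ell$ to $F\cup I$. No agent on this path is lifted during the second extension, since otherwise $r$ would already reach the end of the path. Thus both $\ell$ and $r$ now reach $F\cup I$. For $i\in I$, put $J(i)=J_0\cup[i,r]$. Note that $\wt(J(i))$ is nonincreasing in $i$. We use the first of the following cases that applies.

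\smallskip
\emph{Case 1: Some $e\in\{\ell,r\}$ reaches a frozen agent.} Let $e=c_0,i_1,c_1,\dots,i_s,c_s,j$ be an alternating path with $j\in F$. Freeze the agents $i_1,\dots,i_s$ and the slots $c_1,\dots,c_s$. The second part of (I2) continues to hold. To leave out a previously frozen agent, let each $i_t$ keep $c_t$. To leave out $i_t$, give $c_t,\dots,c_s$ to $i_{t+1},\dots,i_s,j$, respectively, and match the previously frozen slots without using $j$. Some frozen agent $z$ is now tight for $e$, namely $i_1$, or $j$ if $s=0$.

If $e=\ell$, decide that slot $\ell$ is \emph{new}, give it to agent $\ell+1$, and shorten the interval to $[\ell+1,r]$. Since $z$ is tight for the old version and $d_{\ell+1}=0$, we have $a_{z\ell}+d_z\le a_{\ell+1,\ell}$. By \eqref{eq:spread},
\[
b_{z\ell}+d_z\le(b_{z\ell}-a_{z\ell})+a_{\ell+1,\ell}\le1+b_{\ell+1,\ell}=1.
\]
If $e=r$, decide that slot $r$ is \emph{old}, give it to agent $r$, and shorten the interval to $[\ell,r-1]$. Here $b_{zr}+d_z\le b_{rr}$, and so
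\[
a_{zr}+d_z\le(a_{zr}-b_{zr})+b_{rr}\le1+a_{rr}=1.
\]
In both situations the decided slot is anchored, which gives (I3). One side of (I4) moves by at most $1$ and the other is unchanged, so (I4) still holds.

\smallskip
\emph{Case 2: Slot $\ell$ reaches some $i\in I$ with $\wt(J(i))\ge L$.} Augment along the path. Decide that the slots $\ell,\dots,i-1$ are old, and give each slot $c$ with $\ell<c<i$ to agent $c$. The new interval is $[i,r]$, and the right side of (I4) becomes $\wt(J(i))$.

\smallskip
\emph{Case 3: Slot $r$ reaches some $i\in I$ with $\wt(J(i))\le L$.} Augment along the path. Decide that the slots $i,\dots,r$ are new, and give each slot $c$ with $i\le c<r$ to agent $c+1$. The new interval is $[\ell,i-1]$, and the left side of (I4) becomes $\wt(J(i))$.

\smallskip
\emph{Case 4: None of the above.} Then $\ell$ reaches some $i\in I$ with $\wt(J(i))<L$, and $r$ reaches some $j\in I$ with $\wt(J(j))>L$. Hence $j<i$. The two paths are disjoint, since otherwise $\ell$ would reach $j$ and Case~2 would apply. Augment along both. Decide that $\ell,\dots,j-1$ are old and that $i,\dots,r$ are new. Give each of these slots, other than $\ell$ and $r$, to its reference agent. The new interval is $[j,i-1]$, and (I4) reads $\wt(J(i))\le L\le\wt(J(j))$.

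\smallskip
In every case, the agents who leave $I$ are exactly the newly matched agents, and they become mobile. A slot that is given to its reference agent is tight for her by (I1). Thus (I1) and (I2) hold. In Cases 2--4, the slots decided on the left are old and those decided on the right are new, so (I3) requires no additional anchors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
Apply Lemma~\ref{lem:shrink} until one side of (I4) holds with equality. This takes fewer than $k$ steps. If $\wt(J_0)=L$, make all open slots old, and set $J=J_0$ and $e=\ell$. Otherwise make them all new, and set $J=J_0\cup[\ell,r]$ and $e=r$. In both cases $\wt(J)=L$.

The reference agents of the open slots other than $e$ are exactly the inner agents. Give them these slots and declare them mobile. Now extend $e$. All open slots have the same version, so Lemma~\ref{lem:height} gives $d\in[0,1]^n$. No inner agent is left, so $e$ reaches some $z\in F$. Augment along this path, and match the frozen slots to $F\setminus\{z\}$ using (I2). The result is a tight perfect matching at $u+d$.
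\end{proof}

\section{Constant Subsidies for Instances with Many Desirable Goods}

We now turn to instances in which no two goods need be interchangeable.

\begin{theorem}\label{thm:main}
For all $n$, $K$, and $\eps>0$, there is a number $m_0(n,K,\eps)$ with the following property. Every instance with $n$ agents and a $K$-desirable set of at least $m_0(n,K,\eps)$ goods has a complete envy-free outcome in which each subsidy is at most $2+\eps$ and the total subsidy is at most $(2+\eps)(n-1)$.
\end{theorem}

No number of desirable goods brings the worst-case total below $n-1$. Indeed, let $v_i(S)=|S|$ for all $i$, and let $m\equiv1\pmod n$. In an envy-free outcome, all agents have the same utility, which is at least $\lceil m/n\rceil$. The subsidies therefore sum to at least $n-1$, and an agent with a smallest bundle is paid at least $1$.

The proof of Theorem~\ref{thm:main} has three steps. We first find a partition in which one bundle is much too valuable and the other bundles can be assigned no matter who takes it. Ramsey's theorem then supplies interchangeable goods inside the valuable bundle, and we take some of them out. Finally, we spend these goods to bring the subsidies down to one dollar, after which Theorem~\ref{thm:complete} applies. We begin with the last step. The proofs omitted from this section are in the appendix.

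\subsection{Reducing Large Subsidies}

Algorithm~\ref{alg:reduce} is an ascending auction that adds a good to a slot whenever its subsidy is about to exceed one dollar. Desirability guarantees that it stops. An unmatched agent is never lifted, so her original bundle cannot receive many goods. This limits the utility of the current holder of that bundle, which in turn limits the growth of the holder's original bundle, and so on.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{An envy-free outcome with utility vector $u$, and a set $H$ of unallocated goods}
\KwOut{An envy-free outcome with subsidies in $[0,1]$}
\lWhile{some slot has subsidy greater than $1$}{move a good from $H$ to that slot}
$\mu\leftarrow$ the empty matching\;
\While{$\mu$ is not perfect}{
  $Z\leftarrow$ the agents reached by alternating paths from unmatched slots\;
  $U\leftarrow$ the unmatched slots together with the slots held by $Z$\;
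  \uIf{$Z$ contains an unmatched agent}{Augment $\mu$\;}
  \uElseIf{some $c\in U$ is full}{
    If $c$ is matched, shift $\mu$ along an alternating path to make $c$ unmatched\;
    Move a good from $H$ to slot $c$\;}
  \Else{Lift $Z$ until a slot of $U$ is full or has a tight agent outside $Z$\;}
}
\KwRet the current outcome
\caption{Reducing the subsidies to one dollar}
\label{alg:reduce}
\end{algorithm}

\begin{lemma}\label{lem:reduce}
Consider an envy-free outcome with subsidies in $[0,R]$, and let $C=2n^3(R+2)K^{n+1}$. If $H$ is a $K$-desirable set of more than $C$ unallocated goods, then Algorithm~\ref{alg:reduce} uses at most $C$ of them and returns an envy-free outcome with subsidies in $[0,1]$.
\end{lemma}

\subsection{Finding Interchangeable Goods}

Removing goods from a bundle can change which agents are tight for it in an arbitrary way. This is why the next lemma allows any agent to take the last bundle.

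\begin{lemma}\label{lem:sperner}
Let $X\ge6n$ be an integer, and let $D$ be a $K$-desirable set with $|D|\ge KX$. Then there are a partition $(B_1,\dots,B_{n-1},P)$ of $M$ and a vector $u$ such that:
\begin{enumerate}
\item[(a)] for every agent $j$, there is a tight bijection from $N\setminus\{j\}$ to $B_1,\dots,B_{n-1}$;
\item[(b)] $0\le p(B_c)\le6n$ for all $c<n$, and $-X\le p(P)\le6n-X$;
\item[(c)] $|P\cap D|\ge\lfloor|D|/(nK)\rfloor$.
\end{enumerate}
\end{lemma}

To apply Ramsey's theorem, we will round the valuations. The following lemma bounds the resulting loss.

\begin{lemma}\label{lem:round}
Suppose that $0\le v_i(S)-\tilde v_i(S)\le\eta$ for all $i$ and $S$. If the valuations $\tilde v$ admit a complete envy-free outcome with subsidies in $[0,2]$, then the valuations $v$ admit one with subsidies in $[0,2+n\eta]$.
\end{lemma}

We use Ramsey's theorem~\cite{R30} in the following form. For all positive integers $Y$ and $\chi$, there is an integer $\mathrm{Ram}(Y,\chi)\ge Y$ such that, whenever the subsets of size at most $Y$ of a set with at least $\mathrm{Ram}(Y,\chi)$ elements are colored with $\chi$ colors, there is a subset $H$ of size $Y$ within which the color of a set depends only on its size.

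\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
q=\lceil n/\eps\rceil,\qquad R=6n,\qquad C=2n^3(R+2)K^{n+1},\qquad X=R+C+1,\qquad Y=KX,
\]
and let $m_0=nK\cdot\mathrm{Ram}\bigl(Y,(qY+1)^{n^2}\bigr)$. Let $D$ be a $K$-desirable set with $|D|\ge m_0$.

Replace each value $v_i(S)$ by $\lfloor qv_i(S)\rfloor/q$. This rounding is nondecreasing and commutes with adding $1$. The result is therefore again an instance, and $D$ is still a $K$-desirable set of goods. We will find a complete envy-free outcome with subsidies in $[0,2]$ for the rounded instance. Lemma~\ref{lem:round} then gives subsidies of at most $2+\eps$ for the original instance, and subtracting the smallest subsidy from all of them gives the bound on the total. From now on, all values are multiples of $1/q$.

Take $B_1,\dots,B_{n-1},P$ and $u$ from Lemma~\ref{lem:sperner}. Color each $T\subseteq P\cap D$ of size at most $Y$ by the list of the $n^2$ numbers
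\[
v_i(B_c\cup T)-v_i(B_c)\quad(i\in N,\ c<n),\qquad v_i(P)-v_i(P\setminus T)\quad(i\in N).
\]
Each of them is a multiple of $1/q$ in $[0,Y]$. By part (c) and Ramsey's theorem, there is a set $H\subseteq P\cap D$ of size $Y$ within which the color depends only on the size. Let $B_n=P\setminus H$. For $T\subseteq H$ we have $B_n\cup T=P\setminus(H\setminus T)$, so $H$ is interchangeable for $B_1,\dots,B_n$.

Keep $u$ fixed. Since $|H|=KX$, desirability and part (b) give $p(B_n)\ge p(P)+X\ge0$. Move goods from $H$ back to $B_n$, one at a time, as long as $p(B_n)>1$. Because $p(P)<0$, this stops with $p(B_n)\in[0,1]$. Returning all the remaining goods would lower the subsidy to $p(P)\le-(C+1)$, and each good lowers it by at most $1$. Hence more than $C$ goods remain in $H$.

Give $B_n$ to an agent who is tight for it, and match the other agents using part (a). This is an envy-free outcome with subsidies in $[0,R]$ whose unallocated items are exactly the goods remaining in $H$. Lemma~\ref{lem:reduce} turns it into an envy-free outcome with subsidies in $[0,1]$. Only goods of $H$ have been added, so the unallocated goods are still interchangeable. Theorem~\ref{thm:complete} now completes the outcome with subsidies in $[0,2]$.
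\end{proof}

\subsection{Special Case Results}

If all marginal values are at least $\delta>0$, then $M$ itself is $\lceil1/\delta\rceil$-desirable. If, in addition, all values are multiples of a fixed unit $1/q$, then the proof above needs no rounding. This gives the following corollary.

\begin{corollary}\label{cor:strict}
Fix $n$ and $\delta,\eps>0$. For all sufficiently large $m$, a subsidy of $2+\eps$ per agent suffices for every instance with marginal values in $[\delta,1]$. For fixed $n$ and $q$, two dollars per agent suffice for all but finitely many instances with marginal values in $\{1/q,2/q,\dots,1\}$.
\end{corollary}

Call a set of goods \emph{identical} if permuting them leaves every valuation unchanged. Identical goods are interchangeable for any bundles, so neither Lemma~\ref{lem:sperner} nor Ramsey's theorem is needed for them.

\begin{corollary}\label{cor:copies}
If a monotone instance has a $K$-desirable set of more than $4n^4K^{n+1}$ identical goods, then it has a complete envy-free outcome with subsidies of at most two dollars each.
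\end{corollary}

\begin{proof}
By the result of Brustle et al.~\cite{BDN+20}, the other goods can be allocated without envy using subsidies of at most $2(n-1)$ each. Apply Lemma~\ref{lem:reduce} with $R=2(n-1)$, and then Theorem~\ref{thm:complete}.
\end{proof}

\appendix
\section{Appendix}

We will use the following result of Halpern and Shah~\cite{HS19}, which depends only on the values of the bundles being assigned. Suppose that giving $A_i$ to each agent $i$ maximizes the total value among all assignments of these bundles. Give each ordered pair $(i,j)$ the weight $v_i(A_j)-v_i(A_i)$. Then paying each agent the maximum weight of a simple path starting at her, where the empty path has weight $0$, makes the assignment envy-free.

\subsection{Proof of Lemma~\ref{lem:reduce}}

\begin{proof}
Let $u^0$ and $B_1^0,\dots,B_n^0$ be the initial utilities and bundles, numbered so that agent $c$ initially holds $B_c^0$. Then $u_c^0\le v_c(B_c^0)+R$, and $u_i^0\ge v_i(B_c^0)$ for all $i$ and $c$. At any moment, let $x_i=u_i-u_i^0$, and let $t_c$ be the number of goods added to slot $c$ so far.

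A good is added only to an unmatched slot whose subsidy is at least $1$. Hence the subsidies stay nonnegative and $\mu$ stays tight. In the main loop, the subsidies also stay at most $1$. A matched agent remains matched, and only matched agents are lifted, so $x_i=0$ for every unmatched agent $i$.

The bid of agent $c$ for slot $c$ is nonnegative, which gives $\lfloor t_c/K\rfloor\le x_c+R$. If agent $i$ currently holds slot $c$, then $u_i\le v_i(B_c^0)+t_c+1$. Thus
\begin{equation}\label{eq:chain}
t_c\le K(x_c+R+1)\quad\text{for all }c,\qquad x_i\le t_c+1\quad\text{whenever }\mu(i)=c.
\end{equation}

Let $T=n(R+2)K^n$. We claim that, as long as $\mu$ is not perfect, some unmatched slot $c$ has $t_c\le T$. Let $c_1$ be an unmatched agent, and let $c_{j+1}$ be the agent holding slot $c_j$, for as long as there is one. These indices are distinct, because $\mu$ is a matching and agent $c_1$ holds no slot. The sequence therefore ends at an unmatched slot after at most $n$ terms. By \eqref{eq:chain}, we have $t_{c_1}\le K(R+2)$ and $t_{c_{j+1}}\le K(t_{c_j}+R+2)$. Hence $t_{c_j}\le(R+2)(K+\dots+K^j)\le T$, as claimed.

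During a lift, the subsidy of every unmatched slot grows at unit rate. For each slot $c$, the quantity $p(B_c)+t_c$ is nonnegative and nondecreasing, and in the main loop it is at most $T+1$ while $t_c\le T$. By the claim, the total duration of all lifts is at most $n(T+1)$. Thus $x_c\le n(T+1)$ for all $c$, and \eqref{eq:chain} gives
\[
\sum_c t_c\le nK\bigl(n(T+1)+R+1\bigr)\le2n^2KT=C
\]
at all times. In particular, $H$ is never exhausted.

There are at most $C$ additions of goods and $n$ augmentations. Between two such steps there are at most $n$ lifts, since each lift enlarges $Z$ or makes a slot of $U$ full. The algorithm therefore terminates, with a tight perfect matching and subsidies in $[0,1]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sperner}}

\begin{proof}
\emph{Choice of utilities}: For any bundles $B_1,\dots,B_{n-1}$, let $W_j$ be the maximum total value of an assignment of these bundles to $N\setminus\{j\}$. We claim that part (a) holds for the vector with entries $u_j=-W_j$.

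Take a maximum-value assignment to the agents $1,\dots,n-1$. It can be made envy-free among them, so it is tight for some vector $u$ in which $u_n$ is large. Let $F$ be the smallest set that contains agent $n$ and contains the holder of every slot for which a member of $F$ is tight. By shifting along a path from agent $n$, we can make any member of $F$ the unmatched agent of a tight matching that covers all the slots. If $F\ne N$, then $N\setminus F$ is closed. Lifting it until a member of $F$ becomes tight for one of its slots enlarges $F$. Repeating this gives a vector $u$ that satisfies (a).

Every assignment to $N\setminus\{j\}$ has total value at most $\sum_{i\ne j}u_i-\sum_{c<n}p(B_c)$, with equality for tight assignments. Hence $u_j+W_j$ does not depend on $j$. Adding a constant to all entries of $u$ preserves tightness, and the claim follows.

\smallskip
\emph{Labeling}: Arrange the items in a line with the goods of $D$ last. An integer point of the simplex $\{0\le y_1\le\dots\le y_{n-1}\le m\}$ cuts the line into consecutive bundles $B_1,\dots,B_{n-1},B_n=P$. At each such point, take $u_j=-W_j$ and define
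\[
f_c=p(B_c)\quad\text{for }c<n,\qquad f_n=p(P)+X.
\]
Moving one item between two bundles changes each $W_j$ by at most $2$, and hence each $f_c$ by at most $3$.

We claim that the minimum of $f_1,\dots,f_n$ is attained at a nonempty bundle. Values are nonnegative, so $p(S)\le p(\emptyset)$ for every $S$. If some $B_c$ with $c<n$ is nonempty, then $f_c\le p(\emptyset)\le f_{c'}$ for every empty bundle $B_{c'}$, and the claim holds. Otherwise $P=M$ and $u=0$. Then $f_c=0$ for $c<n$, while $f_n=X-\max_iv_i(M)\le0$ because $|D|\ge KX$. So the claim holds in this case too. Label each integer point by the index of a nonempty bundle that attains the minimum.

Consider the Kuhn triangulation of the simplex. Its vertices are the integer points, and any two vertices of a cell are joined by at most $n-1$ moves of a single item. Label $c$ does not occur on the facet where $B_c$ is empty. By Sperner's lemma, some cell carries all $n$ labels. Fix any vertex of this cell. For any $c$ and $c'$, we have $f_c\le f_{c'}$ at the vertex labeled $c$, and so $f_c-f_{c'}\le6(n-1)$ at the fixed vertex. Add a constant to $u$ so that $\min_cf_c=0$. Parts (a) and (b) now hold.

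\smallskip
\emph{Size of $P$}: Some bundle $B_c$ contains at least $|D|/n$ goods of $D$. If $c=n$, then part (c) holds. Otherwise $P\subseteq D$, since the goods of $D$ come last. Let $i$ be tight for $P$. By part (b),
\[
u_i-v_i(P)=p(P)\le0\le p(B_c)\le u_i-v_i(B_c).
\]
Therefore $|P\cap D|=|P|\ge v_i(P)\ge v_i(B_c)\ge\lfloor|D|/(nK)\rfloor$, where the last step uses desirability and $v_i(B_c\setminus D)\ge0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}

\begin{proof}
Let $u$ be the utility vector of the given outcome for $\tilde v$. Its total value is $\widetilde W=\sum_iu_i-\sum_cp_c$. Reassign its bundles to maximize the total value under $v$, and renumber them, together with their subsidies, so that agent $i$ receives $B_i$. The resulting total value $W$ is at least $\widetilde W$.

Consider a simple path $i_1,\dots,i_s$. Its weight is $W'-W$, where $W'$ is the total value under $v$ obtained when each $i_t$ with $t<s$ takes a copy of $B_{i_{t+1}}$ and every other agent keeps her bundle. Since $\tilde v_i(B_c)\le u_i-p_c$ for all $i$ and $c$,
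\[
W'\le\sum_iu_i-\sum_cp_c+p_{i_1}-p_{i_s}+n\eta\le\widetilde W+2+n\eta.
\]
Every path thus has weight at most $2+n\eta$. The result of Halpern and Shah now gives the required subsidies.
\end{proof}

\end{document}
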